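\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1.}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\half}{\tfrac12}
\newcommand{\Z}{\mathbb{Z}}

\title{Mixing Graphs Revisited:\\ A Short Proof of the Characterization of Perfect Mixability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A micro-mixer in a droplet-based lab-on-chip device replaces two droplets by two droplets of
their average concentration. A collection of droplets is \emph{perfectly mixable} if some network
of micro-mixers, called a mixing graph, makes all its concentrations equal. Coviello Gonzalez and
Chrobak characterized the perfectly mixable collections of $n\ge 4$ droplets by a congruence condition.
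They also showed that one extra bit of precision and polynomially many mixers suffice, and that the graph
can be found in polynomial time. Their proof is a long case analysis. We give a short, self-contained
proof of the whole theorem. After a brief set-up, our construction keeps mixing one output of the latest mixer
with another droplet, and a single invariant covers all $n\ge5$. It uses $O(n\log^2\Delta)$ mixers
for integer concentrations in a range of length $\Delta$, which also improves the original bound.
\end{abstract}

\section{Introduction}

Preparing a sample on a microfluidic chip often means combining a reactant with a buffer in
prescribed proportions. In droplet-based chips this is done by \emph{micro-mixers}. A micro-mixer takes
two unit droplets, of reactant concentrations $x$ and $y$, and returns two droplets of concentration
$\half(x+y)$. An acyclic network of micro-mixers is a \emph{mixing graph}. Its sources supply one
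droplet each, its internal nodes have two incoming and two outgoing edges, and its sinks collect one
droplet each. Identifying droplets with their concentrations, we can view a mixing graph as transforming one
multiset of numbers into another. This paper concerns the case where the output should be uniform.

\begin{description}
\item[\textsc{PerfectMixability}:] The input is a multiset $C$ of $n$ droplets with average $\mu$, all
these numbers having finite binary expansions. Decide whether some mixing graph turns $C$ into $n$
copies of $\mu$. If one does, $C$ is called \emph{perfectly mixable}.
\end{description}

\myparagraph{Related work}
Most work on mixing graphs looks for economical ways to produce given concentrations from pure
reactant and buffer. Thies~\emph{et~al.}~\cite{thies} gave an early algorithm for a single target droplet,
and Roy~\emph{et~al.}~\cite{roy} and Coviello Gonzalez and Chrobak~\cite{waste} studied how to reduce its waste.
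The same operation, applied to random pairs, is the averaging process of probability theory~\cite{aldous}.
In that setting Krapivsky and Plakhov~\cite{kp} showed that real numbers in general position can be
equalized in finitely many steps only if $n$ is a power of $2$.

\textsc{PerfectMixability} was posed and solved by Coviello Gonzalez and Chrobak~\cite{cgc}. Theirs is the
closest work to ours and the only earlier proof of Theorem~\ref{thm:main} known to us. (All comparisons
refer to its arXiv text.) They prove sufficiency of their condition separately for powers of $2$,
for $n=5$, for $n=6$ and for $n\ge7$. The proof uses two invariants, and preserves each by cases on the
number of distinct concentrations, their multiplicities and their parities. A second analysis bounds the
size of the graph, in terms of the input size $s$, by $O(n^3s^2)$ for $n\ge22$ and by
$(8n^3s)^n+144n^3s^2$ for $5\le n<22$.

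\myparagraph{Our results}
We give a new proof of the main theorem of~\cite{cgc}. Scaling by a power of $2$ lets us
assume that $\mu$ and all droplets of $C$ are integers. A multiset of integers is \emph{$b$-congruent}
if it lies within one residue class modulo $b$. The condition from~\cite{cgc} is this:
\begin{description}
\item[(MC)] There is no odd $b\ge1$ such that $C$ is $b$-congruent but $C\cup\{\mu\}$ is not.
\end{description}
Let $\Delta=\max C-\min C+2$. As in~\cite{cgc}, the input size is $s(C)=\sum_{c\in C}\log(|c|+2)$,
with logarithms to base $2$. Note that $n\le s(C)$ and $\log\Delta\le s(C)$.

\begin{theorem}\label{thm:main}
Let $C$ be a multiset of $n\ge4$ integers whose average $\mu$ is an integer.
\begin{description}
\item[(a)] Condition (MC) is necessary and sufficient for $C$ to be perfectly mixable.
\item[(b)] Under Condition (MC), $C$ is perfectly mixed by a graph with $O(n\log^2\Delta)$ mixers
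in which every concentration belongs to $\half\Z$ (that is, has precision at most $1$).
\item[(c)] Perfect mixability can be decided, and such a graph constructed, in time polynomial in $s(C)$.
\end{description}
\end{theorem}

This is Theorem~1 of~\cite{cgc}, with ``polynomial'' in part~(b) sharpened to $O(n\log^2\Delta)$, which is
$O(ns^2)$ for every $n\ge4$.

The idea is to single out two equal droplets, the \emph{lead}, and to call the other $n-2$ droplets the
\emph{reserve}. We mix one lead droplet with a reserve droplet of the same parity, and the two outputs become the new
lead. The unused lead droplet takes the vacant place in the reserve. Thus \emph{the numbers of
even and odd droplets in the reserve never change}. If the reserve starts with both parities,
then at each step at most one concentration is a wrong choice, and it is easy to avoid.

Several ingredients are taken from~\cite{cgc}: the normalization in Section~\ref{sec:prelim}, the focus on
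odd prime factors of $n$, the facts that each such prime forbids at most one pair and that mixing a repeated
concentration is harmless, the quadratic potential, and the idea of forcing a change of parity in
order to mix distant droplets. We prove all that we use. What is new is the lead--reserve process, its
invariant, and the progress argument of Lemma~\ref{lem:round}. These replace both case analyses of~\cite{cgc}.

\myparagraph{Overview of the paper}
Section~\ref{sec:prelim} normalizes the input and Section~\ref{sec:nec} shows that (MC) is necessary.
Section~\ref{sec:aux} contains two arithmetic lemmas. Section~\ref{sec:suff} proves sufficiency with
precision~$1$, Section~\ref{sec:poly} bounds the number of mixers, and Section~\ref{sec:time} proves part~(c).

\section{Preliminaries}\label{sec:prelim}

A \emph{configuration} is a multiset of $n$ droplets. Its \emph{diameter} is $\diam(X)=\max X-\min X$.
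A \emph{pair} consists of two droplets, whose concentrations may be equal. A mixing graph with $\ell$ mixers,
read in topological order, is a sequence of $\ell$ mixing operations, and every such sequence
defines a graph. We work with sequences.

Mixing preserves the sum and never increases the diameter. We measure progress by
$\Psi(X)=\sum_{x\in X}x^2$. Mixing $x$ and $y$ lowers $\Psi$ by
\begin{equation}\label{eq:drop}
x^2+y^2-2\Big(\frac{x+y}{2}\Big)^2=\frac{(x-y)^2}{2}.
\end{equation}

Theorem~\ref{thm:main} is trivial when all droplets of $C$ are equal, so assume they are not. Let $g$ be the largest odd
divisor of $\gcd\{c-c' : c,c'\in C\}$. For odd $b$, the multiset $C$ is $b$-congruent exactly when $b$ divides $g$.
This gives the following.

\begin{observation}\label{obs:gcd}
$C$ satisfies (MC) if and only if $g$ divides $c-\mu$ for all $c\in C$.
\end{observation}

Call a configuration \emph{admissible} if it consists of integers, has sum $0$, and is not $p$-congruent for
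any odd prime $p$ dividing $n$. If $C$ satisfies (MC), define
\[
X_0=\{\,2(c-\mu)/g \;:\; c\in C\,\}.
\]
This configuration consists of even integers with sum $0$, and the gcd of its differences is a power of $2$.
So $X_0$ is admissible. Also, $\diam(X_0)\le2\Delta$. The map $x\mapsto\mu+gx/2$ takes $X_0$ to $C$, takes $\Z$ into
$\half\Z$, and commutes with mixing. Hence:

\begin{observation}\label{obs:norm}
A mixing sequence that turns $X_0$ into zeros using only integers also mixes $C$ perfectly, with precision at most $1$.
\end{observation}

\section{Necessity of Condition (MC)}\label{sec:nec}

Suppose that $C$ is perfectly mixable and $b$-congruent, with $b$ odd, and fix $c\in C$. The set of numbers
$c+bk/2^j$, for integers $k$ and $j\ge0$, contains $C$ and is closed under averaging two elements. So it contains
$\mu$. Thus $b$ divides $2^j(\mu-c)$ for some $j$. As $b$ is odd, it divides $\mu-c$, and $C\cup\{\mu\}$ is $b$-congruent.

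\section{Two Auxiliary Lemmas}\label{sec:aux}

Call a configuration \emph{final} if it has sum $0$ and its concentrations lie in $\{-d,0,d\}$ for some $d$.
In that case $d$ and $-d$ occur equally often, and mixing them in pairs gives all zeros in at most $n/2$ operations.

\begin{lemma}\label{lem:few}
Let $X$ be admissible and let $d\ge1$ be odd.
\begin{description}
\item[(a)] The set of concentrations in $X$ cannot have the form $\{m,m+d\}$.
\item[(b)] If this set is $\{m-d,m,m+d\}$, then $X$ is final.
\end{description}
\end{lemma}

\begin{proof}
In both cases $X$ is $d$-congruent, so admissibility gives $\gcd(d,n)=1$. The sum of $X$ is $0$ and is congruent
to $nm$ modulo $d$. Hence $d$ divides $m$. The average $0$ lies strictly between the extreme concentrations.
In (a) this means $-d<m<0$, which is impossible. In (b) it means $|m|<d$, so $m=0$.
\end{proof}

A same-parity pair in an admissible configuration is \emph{safe} if mixing it leaves the configuration
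admissible, and \emph{unsafe} otherwise.

\begin{lemma}\label{lem:safe}
For $n\ge5$, an admissible configuration $X$ has at most $n-4$ unsafe pairs.
\end{lemma}

\begin{proof}
Suppose that after mixing $x$ and $y$ all droplets are congruent to $r$ modulo an odd prime $p$ dividing $n$.
Then the other $n-2$ droplets of $X$ are congruent to $r$, and $x+y\equiv2r$. If one of $x,y$ were congruent to $r$,
both would be, and $X$ would be $p$-congruent. So $x$ and $y$ are exactly the droplets outside a residue class
that holds $n-2>n/2$ droplets of $X$. Only one class can do so, and therefore $p$ determines the pair.
Since $3^{n-3}>n$, the number $n$ has at most $n-4$ odd prime factors.
\end{proof}

\section{Sufficiency of Condition (MC)}\label{sec:suff}

Let $n=4$. Split $C$ into two pairs and mix each, obtaining $\{u,u,v,v\}$ with $u,v\in\half\Z$ and $u+v=2\mu$.
Mixing $u$ with $v$ twice completes the job. From now on $n\ge5$ and $C$ satisfies (MC).
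By Observation~\ref{obs:norm}, it is enough to make $X_0$ final by mixing same-parity pairs.
We first describe the operations that we use, then establish an invariant, and then show how to preserve it.

\subsection{Steps and flips}

A \emph{state} $(t;R)$ is an admissible configuration written as $\{t,t\}\cup R$. We call $t$ the \emph{lead}
and the multiset $R$ the \emph{reserve}. A \emph{partner} is a droplet $z\in R$ that has the parity of $t$ and satisfies $z\ne t$.
The \emph{step with $z$} mixes one copy of $t$ with $z$ and makes the outputs the new lead:
\[
(t;\,R)\;\longrightarrow\;\big(\half(t+z);\;R-\{z\}\cup\{t\}\big).
\]

\begin{observation}\label{obs:step}
A step leads to a state, and does not change the numbers of even and odd droplets in the reserve.
\end{observation}

\begin{proof}
The new configuration contains both $t$ and $m=\half(t+z)$. If it were $p$-congruent, then we would have
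$z=2m-t\equiv t\pmod p$, and the old one would be $p$-congruent too. So admissibility is preserved.
In the reserve, $z$ is replaced by $t$, which has the same parity.
\end{proof}

The next lemma changes the parity of the lead while touching only one place in the reserve.
We call its sequence of steps the \emph{flip with $z$}.

\begin{lemma}\label{lem:flip}
Let $z$ be a partner in a state $(t;R)$. At most $\log|t-z|$ steps lead to a state
$(t';\,R-\{z\}\cup\{z'\})$ in which $z'$ has the parity of $t$, the lead $t'$ has the opposite parity,
$t'$ lies between $t$ and $z$, and $|t'-z'|\le\half|t-z|$.
\end{lemma}

\begin{proof}
Step with $z$. The new lead and the droplet that has just entered the reserve are at distance $\half|t-z|\neq0$.
If this distance is even, that droplet is a partner, and stepping with it halves the distance again.
Continue until the distance is odd. All concentrations produced lie between $t$ and $z$, and the
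droplet in the place of $z$ always has the parity of $t$.
\end{proof}

\subsection{Establishing the invariant}

A state $(t;R)$ is \emph{live} if it satisfies the following invariant:
\begin{description}
\item[(L.1)] $R$ contains an even droplet and an odd droplet, and
\item[(L.2)] $R$ contains a partner.
\end{description}

\begin{lemma}\label{lem:start}
Mixing at most $2+\log\diam(X_0)$ same-parity pairs turns $X_0$ into all zeros or into a live state.
\end{lemma}

\begin{proof}
All droplets of $X_0$ are even and $\binom n2>n-4$, so Lemma~\ref{lem:safe} provides a safe pair. Mix it and take the
outputs as the lead. If all droplets are now equal, they are zeros and we are done. Otherwise, if the lead is even,
it has a partner, and we flip. Either way we reach a state $(a;R)$ in which $a$ is odd and all $n-2$ droplets of $R$ are even.

We claim that $R$ contains a safe pair whose average $b$ differs from $a$. If two droplets of $R$ are equal, they form
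such a pair. Otherwise the pairs with average $a$ are disjoint, so the number of other pairs in $R$ is at least
\[
\binom{n-2}{2}-\frac{n-2}{2}=\frac{(n-2)(n-4)}{2}>n-4,
\]
and one of them is safe by Lemma~\ref{lem:safe}.

Mix this pair and take $b$ as the lead. The reserve now consists of $a,a$ and $n-4\ge1$ even droplets, so (L.1) holds.
If $b$ is odd, then $a$ is a partner. If $b$ is even and had no partner, the set of concentrations would be
$\{a,b\}$, contrary to Lemma~\ref{lem:few}(a). So (L.2) holds.
\end{proof}

\subsection{Preserving the invariant}

In a live state, call a partner \emph{good} if the step with it leads to a live state, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
Let $(t;R)$ be a live state.
\begin{description}
\item[(a)] If $z$ is a bad partner, then every droplet of $R$ with parity opposite to $t$ equals $\half(t+z)$.
\item[(b)] If the configuration is not final, then there is a good partner.
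\end{description}
\end{lemma}

\begin{proof}
(a) The step with $z$ preserves (L.1), so the new lead $m=\half(t+z)$ has no partner. The new reserve contains
$t\ne m$, so $m$ has parity opposite to $t$. The droplets of $R$ with that parity are still in the reserve and are not
partners, so they equal $m$.

(b) By (L.1), some $m\in R$ has parity opposite to $t$, and by (L.2) a partner exists. Suppose that all partners are bad.
By (a), all partners equal $2m-t$ and all droplets with the parity of $m$ equal $m$. So the set of concentrations is
$\{t,m,2m-t\}$, with $m-t$ odd. By Lemma~\ref{lem:few}(b), the configuration is final.
\end{proof}

\myparagraph{Completing the proof}
Apply Lemma~\ref{lem:start}, and then step with good partners as long as the configuration is not final.
Lemma~\ref{lem:good}(b) says that this is always possible. By~\eqref{eq:drop}, each step lowers the non-negative integer $\Psi$,
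so we reach a final configuration. This proves Theorem~\ref{thm:main}(a) and the precision bound in part~(b).

For example, $C=\{0,0,0,3,7\}$ gives $X_0=\{-4,-4,-4,2,10\}$. Lemma~\ref{lem:start} can produce the live state
$(-4;-1,-1,10)$, and one continuation is
\begin{align*}
(-4;-1,-1,10)&\to(3;-1,-1,-4)\to(1;3,-1,-4)\to(2;1,-1,-4)\\
&\to(-1;1,-1,2)\to(0;-1,-1,2)\to(1;-1,-1,0),
\end{align*}
which ends in a final configuration.

\section{Polynomial Bound on the Number of Mixers}\label{sec:poly}

By~\eqref{eq:drop}, progress is fast when we mix distant droplets. The next lemma shows that such an operation is never
more than one flip away. We call the steps that it prescribes a \emph{round}.

\begin{lemma}\label{lem:round}
Let $(t;R)$ be a live state that is not final, and let $D$ be its diameter. There is a sequence of at most $1+\log D$ steps
that ends in a live state and whose last step mixes two droplets at distance at least $D/8$.
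\end{lemma}

\begin{proof}
If some good partner is at distance at least $D/8$ from $t$, step with it. Assume there is none.
By Lemma~\ref{lem:good}(b), there is then a good partner $z$ with $|z-t|<D/8$.

We first find $x\in R$ with parity opposite to $t$ and $|x-t|\ge D/4$. Some $y\in R$ satisfies $|y-t|\ge D/2$.
If its parity is opposite to $t$, take $x=y$. Otherwise $y$ is a bad partner. Then, by (L.1) and Lemma~\ref{lem:good}(a),
we can take $x=\half(t+y)$.

Now flip with $z$, and let $t',z'$ be as in Lemma~\ref{lem:flip}. The droplet $x$ is still in the reserve and has the parity
of $t'$. Moreover,
\[
|t'-x|>D/4-D/8=D/8 \qquad\text{and}\qquad |t'-z'|<D/16.
\]
So $x$ is a partner, and since steps preserve (L.1), the state is live. If $x$ were bad, Lemma~\ref{lem:good}(a) would give
$z'=\half(t'+x)$ and hence $|t'-z'|>D/16$, a contradiction. So $x$ is good, and we step with it.
\end{proof}

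\myparagraph{Completing the proof}
After applying Lemma~\ref{lem:start}, perform rounds until the configuration is final. Fix $H>0$ and consider the rounds that begin with
diameter in $(H/2,H]$. When the first of them begins, the sum is $0$ and the diameter is at most $H$, so
$\Psi\le nH^2$. By~\eqref{eq:drop}, each of them lowers $\Psi$ by at least $\half(H/16)^2=H^2/512$, and $\Psi$ never increases.
So there are at most $512n$ such rounds.

Every round begins with diameter in $[1,2\Delta]$, and this range is covered by $O(\log\Delta)$ intervals of the form $(H/2,H]$.
Hence there are $O(n\log\Delta)$ rounds, each with $O(\log\Delta)$ steps. Lemma~\ref{lem:start} adds $O(\log\Delta)$ operations,
and the final configuration needs at most $n/2$ more. The total is $O(n\log^2\Delta)$, which proves
Theorem~\ref{thm:main}(b).

\section{Polynomial Running Time}\label{sec:time}

By Theorem~\ref{thm:main}(a) and Observation~\ref{obs:gcd}, deciding perfect mixability takes only a gcd computation and
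divisibility tests. For a mixable input with $n=4$, the graph is the one at the start of Section~\ref{sec:suff}.
For $n\ge5$ it is built as follows.
\begin{enumerate}
\item Compute $X_0$ and apply Lemma~\ref{lem:start}.
\item While the configuration is not final, perform a round (Lemma~\ref{lem:round}).
\item Mix each remaining positive droplet with a negative one.
\end{enumerate}
All droplets in this process are integers of absolute value at most $2\Delta$. Each choice is made among $O(n^2)$ pairs or $O(n)$
droplets. Whether a partner is good, and whether a configuration is final, can be read off the definitions. A pair is safe exactly when,
after mixing it, the gcd of $n$ and all differences of droplets is a power of $2$. So each of the $O(n\log^2\Delta)$
operations is found in polynomial time. Creating one mixer per operation yields the graph, and
Theorem~\ref{thm:main}(c) follows.

\section{Final Comments}

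The extra bit of precision is spent only in Lemma~\ref{lem:start}, where having all droplets even lets us place
both parities in the reserve. As shown in~\cite{cgc}, this bit cannot be saved for $C=\{0,0,0,3,7\}$, and the
hypothesis $n\ge4$ cannot be dropped, since $\{0,1,5\}$ satisfies (MC) but is not perfectly mixable.

One factor $\log\Delta$ in our bound counts halvings of the diameter, and the other is the length of a flip.
We do not know whether the second can be amortized away, giving $O(n\log\Delta)$ mixers. Our argument also does not address
the more general question raised in~\cite{cgc}, that of deciding whether one given configuration can be mixed into another.

\end{document}
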